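\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PI}{\mathcal{PI}}
\newcommand{\ind}{\operatorname{Ind}}

\title{On Relative Entropy and Global Index:\\ a Proof by Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite index inclusion of rational conformal nets, F.~Xu found an
identity which connects the global indices of the two nets with relative
entropies attached to a union of intervals and to its complement. We give a
short proof. Both sides change sign when the region is replaced by its
complement, so one inequality is enough, and that inequality is an instance of
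the monotonicity of relative entropy. The proof covers any number of intervals
and includes the subnets of free fermion nets. It involves no minimal
conditional expectations and no computation with modular groups.
\end{abstract}

\section{Introduction}

Entanglement entropy has become a standard tool in quantum field theory. Local
algebras are of type III, and rigorous results on the subject are therefore
usually phrased in terms of Araki's relative entropy; see for example
\cite{LXr}, \cite{X1} and \cite{Hol}.

A pure state of a finite bipartite system has the same entropy on the two
parts. For a conformal net $\A$ the two parts are $\A(I)$ and $\A(I')$, where
$I$ is a union of $n$ intervals and $I'$ is its complement. If $n\geq 2$, these
algebras are commutants of each other only when the global index $\mu_\A$
equals $1$. Longo and Xu \cite{LXr} showed that their regularized vacuum
entropies can differ when $\mu_\A>1$. Xu \cite{X1} called the difference the
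deficit $D_\A(I)$, and conjectured that it equals
$$
\hat D_\A(I)=S(\omega,\omega F_{I,\A})-\frac{n-1}{2}\ln\mu_\A .
$$
Here $S$ is relative entropy, $\omega$ is the vacuum state and $F_{I,\A}$ is
the conditional expectation of $\A(I')'$ onto $\A(I)$. He proved the conjecture
for lattice nets and for nets linked to free fermions by finite index
inclusions. These results rest on his main theorem \cite[Th.~2.13]{X1}: if
$\A\subset\B$ has finite index and $E_I:\B(I)\to\A(I)$ is the canonical
conditional expectation, then
\begin{equation}\label{identity}
S(\omega,\omega E_I)-S(\omega,\omega E_{I'})=\hat D_\A(I)-\hat D_\B(I).
\end{equation}
The left side is $D_\A(I)-D_\B(I)$, so the conjecture passes from either net to
the other. Our purpose is to give a simpler proof of \eqref{identity}, in the
generality of \cite{X1}.

Xu's proof has two parts. The first is an additivity formula
\cite[Prop.~2.4]{X1}, obtained by differentiating Connes cocycles. It contains
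a duality between a conditional expectation and its dual, now known as the
entropic certainty relation. Mag\'an and Pontello \cite{MP} established this
relation for finite dimensional algebras, Hollands \cite{Hol} derived it in a
few lines from the theory of operator valued weights, and Bergh, Gao and
Rahaman \cite{BGR} extended it to R\'enyi divergences. Together with Petz's
chain rule it can replace the first part. We take that route and claim no
novelty for it.

The second part is the exact evaluation of one relative entropy on the vacuum
Hilbert space of $\B$. Xu uses the theory of minimal expectations to show that
a certain expectation is tracial on a relative commutant. He deduces that a
spatial derivative commutes with the projection $P$ onto the vacuum space of
$\A$, identifies the reduced operator, and inserts the value of the trace on
$P$. We know of no simplification of this part in the literature. The recent
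paper \cite{X2} proves the conjecture itself for $n=2$, but it uses the lattice
case from \cite{X1} and so depends on \eqref{identity}.

We show that the exact evaluation is unnecessary. Keeping Xu's tower of
algebras and his projection $P$, we only use that relative entropy does not
increase under compression by $P$. This gives $\geq$ in \eqref{identity}. The
same inequality for $I'$ gives $\leq$, because both sides are odd under
$I\mapsto I'$. The one constant needed along the way is read off from the
formulas $vPv^*=1$ and $vv^*=[\B:\A]$ for a one element Pimsner--Popa basis $v$.

In \S\ref{general} we state the standard facts that we use, and in
\S\ref{dual} we prove the certainty relation directly from the definition of
the spatial derivative. The identity \eqref{identity} is Th.~\ref{main} in
\S\ref{chiral}, and \S\ref{full} concerns nets in two dimensions. No result of
\cite{X1} is used.

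\section{Preliminaries and the main theorem}

\subsection{Spatial derivatives, relative entropy and index}\label{general}

Hilbert spaces are separable, and conditional expectations are normal and
faithful.

Let $N$ be a von Neumann algebra on $H$, and let $\psi$ be a faithful normal
state on $N$ with GNS vector $\xi_\psi$. A vector $\xi\in H$ is
$\psi$-\emph{bounded} if $a\xi_\psi\mapsto a\xi$, $a\in N$, extends to a
bounded operator $R^\psi(\xi)$. In that case
$\theta^\psi(\xi):=R^\psi(\xi)R^\psi(\xi)^*$ lies in $N'$. For a faithful
normal state $\phi$ on $N'$, the spatial derivative $\Delta(\phi/\psi)$ is the
positive self-adjoint operator associated with the closure of the form
$\xi\mapsto\phi(\theta^\psi(\xi))$ on the $\psi$-bounded vectors. By
\cite[Th.~9]{Con},
\begin{equation}\label{inverse}
\Delta(\psi/\phi)=\Delta(\phi/\psi)^{-1}.
\end{equation}

Let $\Omega$ be a unit vector which is cyclic for a von Neumann algebra $M$. We
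write $\omega$ for its vector state on any algebra. The relative entropy of
$\omega$ and a faithful normal state $\phi$ on $M$ is (cf.\ \cite[Ch.~5]{OP})
\begin{equation}\label{entropy}
S(\omega,\phi)=-\langle\ln\Delta(\phi/\omega|_{M'})\,\Omega,\Omega\rangle
\in[0,\infty],
\end{equation}
understood as a spectral integral. The vector need not be separating for $M$.
Relative entropy is defined for all pairs of normal positive functionals, does
not depend on the representation, and satisfies
$S(\omega,c\phi)=S(\omega,\phi)-\ln c$ for $c>0$. If $E$ is a conditional
expectation, $S(\omega,\omega E)$ is always computed on the domain of $E$. We
need two textbook properties.

\begin{theorem}[{\cite[Th.~5.15 and Th.~5.3]{OP}}]\label{standard}
Let $N\subset M$ be von Neumann algebras and $\omega$ a normal state on $M$.

{\rm (1)} If $E:M\to N$ is a conditional expectation and $\psi$ is a normal
state on $N$, then $S(\omega,\psi E)=S(\omega|_N,\psi)+S(\omega,\omega E)$.

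{\rm (2)} $S(\omega,\phi)\geq S(\omega|_N,\phi|_N)$ for every normal state
$\phi$ on $M$.
\end{theorem}

For conditional expectations $E_2:M_2\to M_1$ and $E_1:M_1\to M_0$, part (1)
with $\psi=\omega E_1$ reads
\begin{equation}\label{chain}
S(\omega,\omega E_1E_2)=S(\omega,\omega E_1)+S(\omega,\omega E_2).
\end{equation}
For a projection $P\in M$ with $\omega(P)=1$, apply part (2) to
$PMP\oplus\mathbb{C}(1-P)$. The second summand contributes nothing, since
$\omega$ vanishes on it, and so
\begin{equation}\label{corner}
S(\omega,\phi)\geq S(\omega|_{PMP},\phi|_{PMP}).
\end{equation}

We call $v\in M$ a \emph{basis} for a conditional expectation $E:M\to N$ if
$$
E(v^*v)=1\qquad\text{and}\qquad x=vE(v^*x)\quad\text{for all }x\in M .
$$
This is a Pimsner--Popa basis \cite{PP} with one element. If $N\subset M$ are
type III factors and $E$ has finite index $\ind E$ in the sense of \cite{Kos},
then $E$ has a basis with $vv^*=\ind E$. Indeed, by \cite[\S2]{LR} there is an
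isometry $w\in M$ with $E(ww^*)=(\ind E)^{-1}$ and $x=(\ind E)\,w^*E(wx)$ for
all $x\in M$, and one takes $v=(\ind E)^{1/2}w^*$.

Finally, if $N'\cap M=\mathbb{C}$, there is at most one conditional expectation
of $M$ onto $N$ \cite[Th.~1.5.5]{C73}.

\subsection{A duality for relative entropy}\label{dual}

The next result is the certainty relation of \cite{X1}, \cite{MP} and
\cite{Hol}. The formula for $E'$ is the familiar expression of the dual
expectation through a basis (cf.\ \cite{Wat}). The proof follows \cite{Hol},
with the basis taking the place of operator valued weights.

\begin{proposition}\label{duality}
Let $\Omega$ be a cyclic and separating unit vector for $M$. Let $E:M\to N$ be
a conditional expectation with a basis $v$ such that $vv^*=d$ is a scalar. Then
$E'(y):=d^{-1}vyv^*$ is a conditional expectation of $N'$ onto $M'$, and
$$
S(\omega,\omega E)+S(\omega,\omega E')=\ln d .
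$$
In particular both terms are finite.
\end{proposition}

\begin{proof}
For $x\in M$ we have $xv=vE(v^*xv)$ and $v^*x=E(v^*xv)v^*$. Hence $vyv^*$
commutes with $x$ when $y\in N'$. So $E'$ is a normal positive map into $M'$,
and it is the identity on $M'$. It is faithful, because $1=E(v)v^*$ gives
$y=E(v)yv^*$, so that $yv^*=0$ forces $y=0$.

Put $\psi=\omega|_N$ and $\phi=\omega|_{M'}$; both are faithful. Since
$E(v^*v)=1$ and $M=vN$, the map $a\xi_\psi\mapsto va\xi_{\psi E}$, $a\in N$,
extends to a unitary $W$ between the GNS spaces. If $\xi$ is $\psi$-bounded,
then $vR^\psi(\xi)W^*$ sends $va\xi_{\psi E}$ to $va\xi$. Thus $\xi$ is
$\psi E$-bounded, $R^{\psi E}(\xi)=vR^\psi(\xi)W^*$, and
$$
\theta^{\psi E}(\xi)=v\,\theta^\psi(\xi)\,v^*=d\,E'(\theta^\psi(\xi)).
$$
Conversely a $\psi E$-bounded vector is $\psi$-bounded, as $\psi E$ extends
$\psi$. Applying $\phi$, we get $\Delta(\phi/\psi E)=d\,\Delta(\phi E'/\psi)$.
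Let $m$ be the spectral measure of this operator in the vector $\Omega$. By
\eqref{inverse} and \eqref{entropy},
$$
S(\omega,\omega E)=\int\ln t\,dm(t),\qquad
S(\omega,\omega E')=\ln d-\int\ln t\,dm(t).
$$
Both are nonnegative, so the integral is finite, and we may add them.
\end{proof}

\subsection{The chiral case}\label{chiral}

Conformal nets are local, diffeomorphism covariant and nontrivial. Such a net
is split \cite{MTW}. It is \emph{rational} if its two-interval index, the
global index, is finite. Let $\PI$ be the set of unions
$I=I_1\cup\dots\cup I_n$ of $n\geq1$ intervals of $S^1$ with disjoint closures.
The interior $I'$ of the complement of $I$ is again such a union, with the same
$n$. The algebra of $I$ is the one generated by the algebras of its components.

Let $\A\subset\B$ be a finite index inclusion, where $\A$ is a rational
conformal net and $\B$ is either a rational conformal net or the graded net
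$\A_r$ of $r$ free fermions. Let $H$ be the vacuum Hilbert space of $\B$,
$\Omega$ the vacuum vector, and $P$ the projection onto the vacuum Hilbert space
$H_\A\subset H$ of $\A$. It commutes with every $\A(I)$. We use the following
standard facts, all of which are also used in \cite{X1}.

\begin{itemize}
\item[(a)] For an interval $J$, $\A(J)\subset\B(J)$ are type III factors,
$\A(J)\Omega$ is dense in $H_\A$, and $\B(J)\Omega$ is dense in $H$. There is a
conditional expectation $E_J:\B(J)\to\A(J)$ with $E_J(b)\Omega=Pb\Omega$. Its
index $\lambda=[\B:\A]$ does not depend on $J$ (cf.\ \cite{LR},
\cite[\S2.2]{LXr}).

\item[(b)] By the split property (for $\A_r$ see \cite[\S3.1]{LXr}), there is a
conditional expectation $E_I:\B(I)\to\A(I)$ for each $I\in\PI$ with
$$
E_I(b_1\cdots b_n)=E_{I_1}(b_1)\cdots E_{I_n}(b_n),\qquad b_j\in\B(I_j).
$$

\item[(c)] On $H_\A$, the inclusion $\A(I)\subset\A(I')'$ is an irreducible
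inclusion of type III factors of index $\mu_\A^{n-1}$ (\cite[\S6]{KLM}, with
strong additivity from \cite[Th.~5.3]{LX}). We denote its unique conditional
expectation by $F_{I,\A}$. The same holds for $\B$ on $H$ when $\B$ is local.

\item[(d)] $\mu_\A=\lambda^2\mu_\B$ (\cite[Prop.~24]{KLM}; for graded nets see
\cite[\S2.2]{LXr}).

\item[(e)] If $\B=\A_r$, then $\B(I')'=k\B(I)k^*$, where the Klein transform
$k$ is $1$ on even vectors and $i$ on odd vectors \cite[\S15]{Was}. Thus
$\mu_\B=1$, and $F_{I,\B}$ is understood to be the identity. The local subnet
$\A$ consists of even operators \cite{Lon}. Hence $\A(J)$ commutes with $k$ and
with $\B(J')$, and $E_J$ vanishes on odd elements.
\end{itemize}
In both cases $\Omega$ is cyclic and separating for $\B(I)$ and $\B(I')'$ on
$H$, and for $\A(I')'$ on $H_\A$.

\begin{definition}[\cite{X1}]
For $I\in\PI$ with $n$ components,
$$
\hat D_\A(I):=S(\omega,\omega F_{I,\A})-\frac{n-1}{2}\ln\mu_\A ,
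$$
and likewise for $\B$. In particular $\hat D_{\A_r}=0$.
\end{definition}

\begin{lemma}\label{basis}
For $I\in\PI$ with $n$ components, $E_I$ has a basis $V$ with $VV^*=\lambda^n$
and $VPV^*=\lambda^{n-1}$.
\end{lemma}

\begin{proof}
Choose a basis $v_j\in\B(I_j)$ for $E_{I_j}$ with $v_jv_j^*=\lambda$, and put
$V=v_1\cdots v_n$. For $b\in\B(I_n)$,
$$
v_nPv_n^*\,b\Omega=v_nE_{I_n}(v_n^*b)\Omega=b\Omega ,
$$
so $v_nPv_n^*=1$. The formulas for $VV^*$ and $VPV^*$ follow.

Put $U=v_2\cdots v_n$. By (b),
$E_I(V^*V)=E_I(U^*v_1^*v_1U)=E_{I_1}(v_1^*v_1)\,E_I(U^*U)$. This holds for
$\B=\A_r$ too: the even part of $v_1^*v_1$ commutes with $U^*$, and the odd part
contributes zero by (b) and (e). By induction $E_I(V^*V)=1$. Hence the normal
map $x\mapsto VE_I(V^*x)$ is the identity on $V\A(I)$. For $a_j\in\A(I_j)$ we
have $Va_1\cdots a_n=(v_1a_1)\cdots(v_na_n)$, so $V\A(I)$ contains all products
$b_1\cdots b_n$ with $b_j\in\B(I_j)$. These span a $\sigma$-weakly dense
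subspace of $\B(I)$, so $V$ is a basis.
\end{proof}

\begin{theorem}[{Xu \cite[Th.~2.13]{X1}}]\label{main}
Let $\A\subset\B$ be an inclusion of finite index, where $\A$ is a rational
conformal net and either

{\rm (1)} $\B$ is a rational conformal net, or

{\rm (2)} $\B$ is the free fermion net $\A_r$.

\noindent Then for every $I\in\PI$,
$$
S(\omega,\omega E_I)-S(\omega,\omega E_{I'})=\hat D_\A(I)-\hat D_\B(I).
$$
\end{theorem}

\begin{proof}
All the relative entropies in the statement are finite by Prop.~\ref{duality}.

Ad (1): Apply Prop.~\ref{duality} to $F_{I,\A}$ on $H_\A$. Its dual is a
conditional expectation of $\A(I)'$ onto $\A(I')$, and so equals $F_{I',\A}$ by
uniqueness. Therefore
$$
S(\omega,\omega F_{I,\A})+S(\omega,\omega F_{I',\A})=(n-1)\ln\mu_\A ,
$$
that is, $\hat D_\A(I')=-\hat D_\A(I)$. The same holds for $\B$. So both sides
of the identity change sign under $I\mapsto I'$, and \emph{it suffices to prove
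the inequality $\geq$ for every $I$}.

Let $M$ be the commutant of $\A(I')$ on $H$. Let $V$ be the basis for $E_{I'}$
given by Lemma~\ref{basis}, so that $E_{I'}'(y)=\lambda^{-n}VyV^*$. Denote by
$\Phi$ the composite conditional expectation
$$
M\xrightarrow{\;E_{I'}'\;}\B(I')'\xrightarrow{\;F_{I,\B}\;}\B(I)
\xrightarrow{\;E_I\;}\A(I).
$$
By \eqref{chain} and Prop.~\ref{duality},
\begin{equation}\label{exact}
S(\omega,\omega\Phi)=S(\omega,\omega E_I)+S(\omega,\omega F_{I,\B})
+n\ln\lambda-S(\omega,\omega E_{I'}).
\end{equation}

Now $P\in M$, and $PMP$ is the commutant of $\A(I')$ on $H_\A$, which is the
domain of $F_{I,\A}$. By Lemma~\ref{basis}, $E_{I'}'(P)=\lambda^{-1}$, so
$\Phi(aP)=\lambda^{-1}a$ for $a\in\A(I)$. Hence $x\mapsto\lambda\Phi(x)P$ is a
conditional expectation of $PMP$ onto $\A(I)P$; it is faithful because $\Omega$
is separating for $\A(I)$. By uniqueness it is $F_{I,\A}$. Thus
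$\omega\Phi=\lambda^{-1}\omega F_{I,\A}$ on $PMP$, and \eqref{corner} gives
\begin{equation}\label{lower}
S(\omega,\omega\Phi)\geq S(\omega,\omega F_{I,\A})+\ln\lambda .
\end{equation}
Comparing \eqref{exact} with \eqref{lower}, we obtain
$$
S(\omega,\omega E_I)-S(\omega,\omega E_{I'})\geq
S(\omega,\omega F_{I,\A})-S(\omega,\omega F_{I,\B})-(n-1)\ln\lambda .
$$
By (d) the right side is $\hat D_\A(I)-\hat D_\B(I)$, as required.

Ad (2): Here $\hat D_\B=0$ and $S(\omega,\omega F_{I,\B})=0$. As in \cite{X1},
replace $E_IF_{I,\B}$ in the definition of $\Phi$ by $K(x):=E_I(k^*xk)$. By (e)
this is a conditional expectation of $\B(I')'$ onto $\A(I)$. Since
$k\Omega=\Omega$, we have $S(\omega,\omega K)=S(\omega,\omega E_I)$. So
\eqref{exact} still holds, and the other steps are unchanged.
\end{proof}

\begin{remark}
It follows that \eqref{lower} is an equality. This equality is what \cite{X1}
proves directly, by showing that $P$ reduces a spatial derivative. Here the
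losses under compression for $I$ and for $I'$ are nonnegative numbers whose sum
is $(n-1)\ln(\lambda^2\mu_\B/\mu_\A)=0$.
\end{remark}

\section{Nets in two dimensions}\label{full}

For local conformal nets in two dimensions we refer to \cite[\S2]{KL}. Double
cones take the place of intervals. Consider the unions $C$ of $n$ spacelike
separated double cones whose causal complement $C'$ is again a union of $n$ such
double cones, and define $E_C$, $F_C$ and $\hat D(C)$ as before. The rational
setting of \cite[\S3]{X1} relies on the two dimensional versions of (a)--(d).
Stating these as hypotheses, we recover \cite[Th.~3.5]{X1}.

\begin{theorem}
Let $\A\subset\B$ be a finite index inclusion of two dimensional local conformal
nets for which {\rm (a)--(d)} hold with double cones in place of intervals. Then
$$
S(\omega,\omega E_C)-S(\omega,\omega E_{C'})=\hat D_\A(C)-\hat D_\B(C).
$$
\end{theorem}

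\begin{proof}
Lemma~\ref{basis} and part (1) of Th.~\ref{main} use no property of the nets
other than locality and (a)--(d).
\end{proof}

\end{document}
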